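\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\title{The Kontinuit\"atssatz does not characterize Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\PP{\mathbb P^1}
\def\OO{\mathcal O}

\begin{document}
\maketitle

\section{Introduction and notations}
\label{intro}

\noindent
In a Stein manifold $X$, the boundary of an analytic disk controls its interior. More precisely, $X$ satisfies the {\em Kontinuit\"atssatz}: if $f_\nu:\bar\Delta\to X$ is any sequence of analytic disks and $\bigcup f_\nu(\partial\Delta)$ is relatively compact, then so is $\bigcup f_\nu(\bar\Delta)$. For unramified domains over $\C^n$, or over any Stein manifold, this property is equivalent to Steinness, by theorems of K. Oka and of F. Docquier and H. Grauert (cf. \cite{Oka}, \cite{Doc-Gra}).

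For an abstract manifold more must be assumed, since compact manifolds satisfy the Kontinuit\"atssatz trivially. Every Stein manifold has the following two properties:
\begin{itemize}
\item[(F)] global holomorphic functions separate points and give local coordinates at each point;
\item[(V)] global holomorphic vector fields span each tangent space.
\end{itemize}
Together they allow one to prescribe the jets of a function, or of a vector field, on any finite set. In 1978, Y.T. Siu asked whether the Kontinuit\"atssatz forces a manifold of this kind to be Stein (\cite{Siu}, Question (8.5); we follow the account of that question in \cite{Kus-Ohs}).

\smallskip
Several classical non-Stein manifolds are of no help here, because they contain disks that escape to infinity while their boundaries stay in a compact set. This is the case for the increasing union of Stein manifolds of J.E. Forn\ae ss, and for the bundle of G. C\oe ur\'e and J.-J. L\oe b (cf. \cite{For1}, \cite{Coe-Loe}). Recently Y. Kusakabe and T. Ohsawa answered the weaker form of Siu's question, in which only {\em continuous families} of disks are tested. They showed in \cite{Kus-Ohs} that the punctured anticanonical bundle of the ramified surface of \cite{For2} is a non-Stein threefold with (F) and (V). It is an increasing union of Stein open subsets, and this controls continuous families of disks. As \cite{For1} shows, being such a union gives no control on arbitrary sequences.

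\smallskip
We answer the question for arbitrary sequences, in the negative. Theorem \ref{surface} does so in dimension two. This is the least possible dimension, since a Riemann surface with (F) is open, hence Stein. One may then hope to save the statement by testing Riemann surfaces of every topological type instead of disks. Theorem \ref{all_curves} shows that this fails too.

\medskip
{\em Manifolds are complex and second countable. We write $\OO(X)$ for the algebra of holomorphic functions on $X$, $\Delta_r$ for the disk $\{|t|<r\}$, and $\Delta=\Delta_1$. ``Psh'' stands for plurisubharmonic.

NB: The lemmas listed at the end of this introduction are proved in section \ref{postponed}.}

\medskip
The following standard facts will be used.
\begin{itemize}
\item A manifold with a smooth strictly psh exhaustion is Stein (Grauert; see \cite{Hor}, Theorem 5.2.10). A manifold is Stein if and only if all its components are.
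\item If $X$ is Stein and $\Phi$ is psh on $X$, then $\{\Phi<c\}$ is Stein (see \cite{Doc-Gra}).
\item A principal $\C^*$-bundle over a Stein manifold is Stein (see \cite{Mat-Mor}).
\item If $Z\subset\C$ is compact with connected complement and $\omega$ is an open neighborhood of $Z$, then $\C$ has a smooth strictly subharmonic exhaustion which is negative on $Z$ and positive off $\omega$ (see \cite{Hor}, Theorem 5.1.6).
\item A scheme is affine if it has finitely many regular functions $f_i$ which generate the unit ideal and are such that each $\{f_i\neq0\}$ is affine (see \cite{Har}, II, Exercise 2.17).
\end{itemize}

A {\em bordered curve} in $X$ is a continuous map $f:R\to X$, holomorphic in the interior, where $R$ is a compact connected Riemann surface with non-empty boundary. Its genus is the genus of $R$. For $g\in\N\cup\{\infty\}$ we consider the property
\begin{itemize}
\item[(K$_g$)] for every compact $K\subset X$ there is a compact $K'\subset X$ which contains all bordered curves of genus at most $g$ with $f(\partial R)\subset K$.
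\end{itemize}
Thus (K$_0$) already implies the Kontinuit\"atssatz. A Stein manifold satisfies (K$_\infty$), with $K'$ the holomorphic hull of $K$.

\bigskip
Our results are the following.

\begin{thm}
\label{surface}
There is a connected complex surface which satisfies {\em (F)}, {\em (V)}, and {\em (K$_g$)} for every finite $g$, and which is not Stein.
\end{thm}

\begin{thm}
\label{all_curves}
There is a connected non-Stein threefold which satisfies {\em (F)} and {\em (K$_\infty$)}. There is a connected non-Stein fourfold which satisfies {\em (F)}, {\em (V)} and {\em (K$_\infty$)}.
\end{thm}

All three manifolds are increasing unions of Stein open subsets. Their products with $\C^l$ give examples in all higher dimensions. We do not know the answer to the following

\smallskip\noindent
{\bf Question.} {\em Is a complex surface which satisfies {\em (F)} and {\em (K$_\infty$)} necessarily Stein?}

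\medskip\noindent
{\bf Description of the examples}

\smallskip
We start from a surface in which the Kontinuit\"atssatz fails. Fix integers $n_k>k$ for $k\geq1$, and let $T=(\C^*)^2$, with coordinates $(t,w)$. Put
$$U_k=\{(t,u_k)\in\C^2\ :\ 1+t^{n_k-k}u_k\neq0\},\qquad C_k=\{t=0\}\subset U_k .$$
The formula
$$w=t^k+t^{n_k}u_k$$
identifies $U_k\setminus C_k$ with $T$. Gluing all the $U_k$ along $T$, we get
$$E=T\cup C_1\cup C_2\cup\cdots,$$
which is the increasing union of the open sets $E_m=T\cup C_1\cup\dots\cup C_m$ ($m\geq0$). This is a variant, with infinitely many charts, of the surfaces of Danielewski and Fieseler (cf. \cite{Fie}), in the spirit of \cite{For1}. The functions $t$ and $w$ are holomorphic on $E$. The function $w/t^k$ has no zero on $U_k$ and equals $1$ on $C_k$.

Let $\sigma_k:\C\to U_k$ be the map $t\mapsto(t,0)$. Then
$$\sigma_k(\partial\Delta)\subset S=\{|t|=|w|=1\},\qquad\sigma_k(0)\in C_k .$$
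The torus $S$ is compact, whereas a compact subset of $E$ meets only finitely many $C_k$.

We also need the principal $\C^*$-bundle $\hat E\to E$ obtained by gluing the sets $U_k\times\C^*$, with fiber coordinate $s_k$, to $T\times\C^*$, with fiber coordinate $s=t^{n_k}s_k$. Setting $s_k=1$ lifts $\sigma_k$ to a map $\hat\sigma_k$ which sends $\partial\Delta$ into $\hat S=\{|t|=|w|=|s|=1\}$.

In both theorems we shrink $E$ so that each $C_k$ sits in a tube of its own, and we place an obstacle across each tube. For Theorem \ref{surface} the obstacle is a branched cover, which only curves of large genus can cross. For Theorem \ref{all_curves} it is a flat bundle whose monodromy is generated by two hyperbolic matrices of $SL_2(\Z)$. No bordered curve can cross it, but a lamination does, and this suffices for the maximum principle.

\bigskip\noindent
Four auxiliary results are needed.

\begin{lem}
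\label{E}
\mbox{}
\begin{itemize}
\item[(a)] For each $k$ there is $e_k\in\OO(E)$ which equals $1$ on $C_k$ and $0$ on $C_j$ for all $j\neq k$.
\item[(b)] $E$ and $\hat E$ are Hausdorff and satisfy {\em (F)}.
\item[(c)] $\hat E$ satisfies {\em (V)}. If $n_k=k+1$ for all $k$, then so does $E$.
\item[(d)] Each $E_m$ is Stein.
\end{itemize}
\end{lem}

\begin{lem}
\label{hypersurface}
Let $h\in\OO(X)$ have non-zero differential along $\{h=0\}$. If $X$ satisfies {\em (F)}, or {\em (V)}, then so does $\{h=0\}$.
\end{lem}

\begin{lem}
\label{genus}
Let $H$ be a compact Riemann surface of genus $\gamma$ with finitely many disjoint closed disks removed. Let $R$ be a compact connected Riemann surface with boundary. If a domain $W$ in the interior of $R$ has a proper non-constant holomorphic map to $H$, then the genus of $R$ is at least $\gamma$.
\end{lem}

\begin{lem}
\label{neighborhood}
Let $p:P\to B$ be a flat $\PP$-bundle over a domain $B\subset\C$. Suppose that its monodromy preserves a compact set $Z\subset\R$, and let $\Lambda_0\subset P$ be the associated bundle with fiber $Z$. Let $G\subset B$ be a compact set of zero area. Let $M\subset P\setminus\Lambda_0$ be a compact set which meets every fiber over $G$. Then $\Lambda_0\cap p^{-1}(G)$ has a Stein open neighborhood disjoint from $M$.
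\end{lem}

\section{Proof of Theorem \ref{surface}.}

\noindent
In this section $n_k=k+1$.

\subsection{The surface $X$ satisfies (F) and (V)}
\mbox{}\\
Choose compact sets $S\subset L_1\subset L_2\subset\cdots$ with $L_k\subset E_{k-1}$, such that every compact subset of $E$ lies in one of them. For constants $c_k\in\C^*$, put
$$\psi_k=c_k\,e_k^2/t .$$
Since $e_k/t$ is holomorphic on $E\setminus C_k$, so are $\psi_k$ and $\psi_k/t$. Since $e_k=1$ on $C_k$, $\psi_k$ is a holomorphic map $E\to\PP$. It equals $\infty$ exactly on $C_k$, and it vanishes on $C_j$ for $j\neq k$. We take $c_k$ so small that
\begin{equation}
\label{small}
|\psi_k|\leq2^{-k-1}\quad\text{and}\quad|\psi_k/t|\leq2^{-k-1}\qquad\text{on }L_k .
\end{equation}
By Sard's theorem, we can also arrange that the $2k$-th roots of unity are regular values of $\psi_k$.

For $j\neq k$ the product $\psi_j\psi_k=c_jc_k(e_je_k/t)^2$ is holomorphic on $E$. Define
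$$\Theta=\sum_{j<k}|\psi_j\psi_k|^2 .$$
On $L_m$ the holomorphic functions $t\psi_j$ are bounded uniformly in $j$, by (\ref{small}). For $k\geq m$ we have there $|\psi_j\psi_k|=|t\psi_j|\,|\psi_k/t|=O(2^{-k})$. So the series converges locally uniformly, and $\Theta$ is continuous and psh on $E$. Let
$$\Omega=\{\Theta<1/16\}.$$
On $S$ we have $\Theta\leq(\sum_k4^{-k-1})^2=1/144$. By the maximum principle, $\Omega$ contains all the disks $\sigma_k(\bar\Delta)$. Moreover $|\psi_j\psi_k|<1/4$ on $\Omega$, so at any point of $\Omega$,
\begin{equation}
\label{disjoint}
|\psi_k|>1/2\quad\Longrightarrow\quad|\psi_j|<1/2\ \text{ for all }j\neq k .
\end{equation}

Now define
$$F=w^2\prod_{k\geq1}\big(1-\psi_k^{2k}\big).$$
By (\ref{small}), the product over $k\geq m$ converges uniformly on $L_m$. Near $C_k$ we have
$$w^2(1-\psi_k^{2k})=(w/t^k)^2\big(t^{2k}-(c_ke_k^2)^{2k}\big).$$
Hence $F$ is holomorphic on $E$, and $F=-c_k^{2k}\neq0$ on $C_k$. A zero of $F$ in $\Omega$ therefore lies in $T$ and satisfies $\psi_k^{2k}=1$ for some $k$. By (\ref{disjoint}) the other factors do not vanish there, so $dF\neq0$ at that point. Thus
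$$X=\{(x,y)\in\Omega\times\C\ :\ y^2=F(x)\}$$
is a smooth surface. By Lemmas \ref{E} and \ref{hypersurface}, it satisfies (F) and (V).

Let $\pi:X\to\Omega$ be the projection, and let $X_m=\pi^{-1}(\Omega\cap E_m)$. The set $\Omega\cap E_m$ is a sublevel set of a psh function on the Stein manifold $E_m$, and $X_m$ is a closed submanifold of $(\Omega\cap E_m)\times\C$. So each $X_m$ is Stein.

\subsection{$X$ satisfies (K$_g$) for every finite $g$}
\mbox{}\\
Let $K\subset X$ be compact. Choose $m>g$ with $\pi(K)\subset L_m$. In particular $K\subset X_m$.

\begin{prop}
\label{trapped}
Every bordered curve $f:R\to X$ of genus at most $g$ with $f(\partial R)\subset K$ is contained in $X_m$.
\end{prop}

\begin{proof}
Suppose that $\pi\circ f$ meets $C_k$ for some $k>m$, and let $\zeta=\psi_k\circ\pi\circ f:R\to\PP$. Then $\zeta$ takes the value $\infty$, while $|\zeta|\leq1/4$ on $\partial R$ by (\ref{small}). So $\zeta$ is not constant. Let $D=\PP\setminus\bar\Delta_{1/2}$, and let $W$ be a component of $\zeta^{-1}(D)$. It lies in the interior of $R$, and $\zeta:W\to D$ is proper because $R$ is compact.

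By (\ref{disjoint}), the function
$$Q=\exp\Big(\frac12\sum_{j\neq k}\log\big(1-\psi_j^{2j}\big)\Big)$$
is well defined and holomorphic on $\Omega\cap\{|\psi_k|>1/2\}$, where $\log$ is the principal branch. As $\pi\circ f$ does not map $W$ into $C_k$, the function $\eta=\big(y/(wQ)\big)\circ f$ is meromorphic on $W$. The equation of $X$ gives
$$\eta^2=1-\zeta^{2k}.$$
So $(\zeta,\eta)$ defines a holomorphic map from $W$ to the compact Riemann surface of this equation, which has genus $k-1$. The part $H$ of that surface lying over $D$ is the complement of two disjoint closed disks, since there is no branch point over $\bar\Delta_{1/2}$. The map $W\to H$ is proper because $\zeta:W\to D$ is. Lemma \ref{genus} gives $g\geq k-1\geq m$, a contradiction.
\end{proof}

By the maximum principle, these curves all lie in the $\OO(X_m)$-hull of $K$. That hull is compact because $X_m$ is Stein.

\subsection{$X$ is not Stein}
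\mbox{}\\
The set $\pi^{-1}(S)$ is compact. The analytic curve $\pi^{-1}(\sigma_k(\Delta))$ is relatively compact, and its boundary lies in $\pi^{-1}(S)$. So the $\OO(X)$-hull of $\pi^{-1}(S)$ contains $\pi^{-1}(\sigma_k(0))$ for every $k$. Its projection meets every $C_k$, so it is not compact.

Properties (F), (V) and (K$_g$) pass to connected components.

Conclusion: some component of $X$ proves Theorem \ref{surface}.

\section{Proof of Theorem \ref{all_curves}.}

\subsection{A Stein surface which laminations can cross but curves cannot}
\mbox{}\\
The obstruction used below is a classical one: a closed multisection of a flat bundle that stays near an invariant Cantor set behaves like an invariant measure on it. Compare \cite{Sul}.

\begin{prop}
\label{obstacle}
There exist a Stein surface $N$, a function $\tau\in\OO(N)$, a number $r\in(0,1)$ and a compact set $\Lambda\subset N$ with $\tau(\Lambda)=\bar\Delta$, such that:
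\begin{itemize}
\item[(a)] there is no holomorphic map $f$ from a non-empty Riemann surface $W$ to $N$ for which $\tau\circ f$ is a proper map of $W$ onto $\Delta_r$;
\item[(b)] for every $h\in\OO(N)$, the maximum of $|h|$ on $\Lambda$ is attained on $\Lambda\cap\{|\tau|=1\}$.
\end{itemize}
\end{prop}

\begin{proof}\

{\em First step: a flat bundle.}
Let $B=\C\setminus\{-1,1\}$ and
$$q:B\to\C,\qquad q(z)=(z^2-1)+\frac1{z^2-1}.$$
This map is proper, and $G=q^{-1}([-2,2])$ is the lemniscate $\{|z^2-1|=1\}$. It consists of two loops based at $0$, which freely generate $\pi_1(B,0)$. Call them $\gamma_2$ and $\gamma_5$.

For $c=2,5$ let
$$A_c=\begin{bmatrix}c&c^2-1\\1&c\end{bmatrix}\in SL_2(\Z),\qquad\text{so that}\quad A_c(\xi)=c-\frac1{\xi+c}\quad\text{on }\PP .$$
Write $D(c)$ for the open disk of radius $1$ centered at $c$. The four disks $D(\pm2)$, $D(\pm5)$ have disjoint closures, and
\begin{equation}
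\label{pingpong}
A_c\big(D(-c)\big)=\PP\setminus\overline{D(c)} .
\end{equation}
So $A_2$ and $A_5$ generate a real Schottky group. Its limit set $Z$ is a non-empty invariant compact subset of $\R$, contained in the union of the four open disks.

Let $p:P\to B$ be the flat $\PP$-bundle in which parallel transport along $\gamma_c$ is $A_c$. Let $\Lambda_0\subset P$ be the subbundle with fiber $Z$. Let $M$ be the union, for $c=2,5$, of the sets swept out by the circle $\partial D(-c)\subset p^{-1}(0)$ when it is transported once along $\gamma_c$. Then $M$ is compact, misses $\Lambda_0$, and meets every fiber over $G$. Lemma \ref{neighborhood} gives a Stein neighborhood $N_0$ of $\Lambda_0\cap p^{-1}(G)$ with $N_0\cap M=\varnothing$.

Since $q\circ p$ is proper, there is a bounded simply connected domain $\omega\supset[-2,2]$ with $\Lambda_0\cap(q\circ p)^{-1}(\omega)\subset N_0$. Multiplying a Riemann map by a constant slightly greater than $1$, we get a biholomorphism $\varphi:\omega\to\Delta_{r'}$ with $\varphi([-2,2])\subset\Delta_r$, for some $r<1<r'$. Put
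$$N=N_0\cap(q\circ p)^{-1}(\omega),\qquad\tau=\varphi\circ q\circ p,\qquad\Lambda=\Lambda_0\cap\{|\tau|\leq1\}.$$
Then $N$ is Stein, being the preimage of a plane domain under a holomorphic function on $N_0$. The set $\Lambda\subset N$ is compact and $\tau(\Lambda)=\bar\Delta$.

\smallskip
{\em Second step: proof of} (a).
Suppose that $f$ exists. We may assume that $W$ is connected. The open set $B'=(\varphi\circ q)^{-1}(\Delta_r)$ contains $G$. It is connected, because each of its components maps onto $\Delta_r$ and so meets the connected set $G$. Hence $p\circ f:W\to B'$ is a branched covering of some finite degree $d\geq1$.

Over each $z\in G$, the map $f$ therefore provides $d$ points of $p^{-1}(z)$, counted with multiplicity. They move continuously with $z$ and avoid $M$. Let $\nu(\pm c)$ be the number of those over $z=0$ which lie in $D(\pm c)$.

Transport the disk $D(-c)$ along $\gamma_c$. Its boundary stays in $M$, so the number of points inside it remains constant. That number is $\nu(-c)$ at the start. By (\ref{pingpong}), and because $\partial D(c)\subset M$, it is $d-\nu(c)$ at the end. Thus
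$$\nu(2)+\nu(-2)=d\qquad\text{and}\qquad\nu(5)+\nu(-5)=d .$$
As the four disks are disjoint, we get $2d\leq d$, which is absurd.

\smallskip
{\em Third step: proof of} (b).
Through each point of $\Lambda\cap\{|\tau|<1\}$ passes a small horizontal disk of $P$ which is contained in $\Lambda$. On such a disk $\tau$ is not constant. So for $\alpha>0$ the function $|h|^2+\alpha|\tau|^2$ is subharmonic and non-constant on it. Therefore its maximum on $\Lambda$ is attained where $|\tau|=1$. Now let $\alpha$ tend to $0$.
\end{proof}

\subsection{The curves $C_k$ can be isolated over $\Delta_r$}
\mbox{}\\
Let $r$ be given by Proposition \ref{obstacle}. Put $\delta=(1-r)/2$ and $\kappa=\frac12\log(1/r)$. Choose $\varepsilon\in(0,1/2)$ so small that
\begin{equation}
\label{epsilon}
\varepsilon\log2\ <\ \kappa\ <\ \varepsilon\log\delta+(1-2\varepsilon)\log(1/r).
\end{equation}
Let $\varepsilon_j=2^{-j}\varepsilon$, so that $\sum\varepsilon_j=\varepsilon$ and $\sum j\varepsilon_j=2\varepsilon$.

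\medskip\noindent
{\em For the rest of this section, $E$ and $\hat E$ are built from integers $n_k>k$ with $\varepsilon_kn_k>1$.}

\medskip
We use a logarithmic potential of the kind that appears in \cite{For2}:
$$\Phi=\sum_{j\geq1}\varepsilon_j\log|w-t^j|-\log|t| .$$
In the chart $U_k$ it reads
$$\Phi=\varepsilon_k\log|u_k|+(\varepsilon_kn_k-1)\log|t|+\sum_{j\neq k}\varepsilon_j\log|w-t^j| .$$
On a compact set, $\log|w-t^j|$ is bounded above by a constant times $j$. Hence $\Phi$ is psh on $E$. Let
$$\Omega=\{\Phi<\kappa\}.$$
Each $\Omega\cap E_m$ is Stein. The set $\Omega$ contains $S$, where $\Phi\leq\varepsilon\log2$. It also contains each $\sigma_k(\C)$, where $\Phi=-\infty$.

Note that $w/t^k$ is a holomorphic map $E\to\PP$. On $C_j$ it equals $\infty$, $1$ or $0$, according as $j<k$, $j=k$ or $j>k$. Define the tubes
$$\Omega_k=\Omega\cap\{|t|<r,\ |w/t^k-1|<\delta\}.$$

\begin{lem}
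\label{tubes}
The set $\Omega_k$ contains $\Omega\cap C_k$, and it is open and closed in $\Omega\cap\{|t|<r\}$. A compact subset of $E$ meets only finitely many $\Omega_k$.
\end{lem}

\begin{proof}
Clearly $\Omega_k$ is open and contains $\Omega\cap C_k$. To see that it is closed, consider a point of $E$ where $|t|<r$ and $|w/t^k-1|=\delta$. It lies in $T$, and $|w-t^k|=\delta|t|^k$. For $j>k$,
$$|w-t^j|\geq(1-\delta-r)|t|^k\geq\delta|t|^j .$$
For $j<k$,
$$|w-t^j|\geq\big(1-(1+\delta)r\big)|t|^j\geq\delta|t|^j .$$
So at that point $\Phi\geq\varepsilon\log\delta+(1-2\varepsilon)\log(1/|t|)$. This exceeds $\kappa$ by (\ref{epsilon}), so the point is not in $\Omega$.

A compact set lies in some $E_m$, on which $t^m/w$ is holomorphic. So on its intersection with $\{|t|<r\}$ we have $|t^k/w|=O(r^k)$ as $k\to\infty$. On the other hand $|t^k/w|>1/2$ on $\Omega_k$.
\end{proof}

\subsection{The fiber products $Y$ and $\hat Y$ satisfy (K$_\infty$)}
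\mbox{}\\
Let $\hat\Omega\subset\hat E$ be the preimage of $\Omega$, and define
$$Y=\{(x,a)\in\Omega\times N\ :\ t(x)=\tau(a)\},\qquad
\hat Y=\{(x,a)\in\hat\Omega\times N\ :\ t(x)=\tau(a)\}.$$
As $dt$ vanishes nowhere, these are manifolds, of dimensions $3$ and $4$. By Lemmas \ref{E} and \ref{hypersurface}, both satisfy (F), and $\hat Y$ satisfies (V).

Let $Y_m$ and $\hat Y_m$ be the parts lying over $E_m$. Then $Y_m$ is a closed submanifold of $(\Omega\cap E_m)\times N$, and $\hat Y_m$ is a principal $\C^*$-bundle over $Y_m$. So both are Stein.

Let $K\subset Y$ be compact. By Lemma \ref{tubes} there is an $m$ such that the projection of $K$ to $\Omega$ lies in $E_m$ and misses $\Omega_k$ for all $k>m$. Let $f=(f_1,f_2):R\to Y$ be a bordered curve, of any genus, with $f(\partial R)\subset K$.

Fix $k>m$ and let $W=f_1^{-1}(\Omega_k)$. This set misses $\partial R$. By Lemma \ref{tubes}, it is open and closed in $\{|t\circ f_1|<r\}$. Since $R$ is compact, the map
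$$\tau\circ f_2=t\circ f_1:\ W\to\Delta_r$$
is proper. No component of $W$ is compact, so the map is onto unless $W$ is empty. By Proposition \ref{obstacle}(a), $W$ is empty.

Hence $f_1$ misses $C_k$ for all $k>m$, which means that $f(R)\subset Y_m$. So $f(R)$ lies in the $\OO(Y_m)$-hull of $K$, which is compact.

For a compact $K\subset\hat Y$, apply the above to its projection to $Y$. It shows that all bordered curves with boundary in $K$ lie in one $\hat Y_m$ containing $K$. So they lie in the compact $\OO(\hat Y_m)$-hull of $K$.

\subsection{$Y$ and $\hat Y$ are not Stein}
\mbox{}\\
The set $K_0=Y\cap(S\times\Lambda)$ is compact. The holomorphic map
$$\iota_k:N\to Y,\qquad a\mapsto\big(\sigma_k(\tau(a)),a\big)$$
sends $\Lambda\cap\{|\tau|=1\}$ into $K_0$. Pick $a_0\in\Lambda$ with $\tau(a_0)=0$. For $h\in\OO(Y)$, Proposition \ref{obstacle}(b) applied to $h\circ\iota_k$ gives
$$|h(\iota_k(a_0))|\leq\max_{K_0}|h| .$$
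As $\iota_k(a_0)$ lies over $C_k$, the hull of $K_0$ is not compact. The same argument applies to $\hat Y$, with $\hat\sigma_k$ and $\hat S$ in place of $\sigma_k$ and $S$.

Conclusion: suitable components of $Y$ and $\hat Y$ prove Theorem \ref{all_curves}.

\section{Postponed proofs}
\label{postponed}

{\bf Lemma \ref{E}:}
\begin{proof}
(a) A Laurent polynomial in $t,w$ with no pole along any $C_k$ is regular on every $U_k$. The function $1-w/t^j$ equals $1$ on $C_k$ for $k>j$, vanishes on $C_j$, and has a pole of order $j-k<j$ along $C_k$ for $k<j$. Define
$$P_0=1,\qquad P_j=P_{j-1}^{\,j}\,(1-w/t^j).$$
By induction, $P_j$ vanishes on $C_1,\dots,C_j$ and equals $1$ on the other $C_k$. Take $e_k=P_{k-1}-P_k$.

\smallskip
(b) The function $u_k=(w-t^k)/t^{n_k}$ has poles of order at most $n_k$ along the $C_j$ with $j\neq k$. So $e_k^{n_k}u_k\in\OO(E)$, and it agrees with $u_k$ on $C_k$. The functions $t$, $w$, $e_k$ and $e_k^{n_k}u_k$ separate the points of $E$, which is therefore Hausdorff. The pair $(t,w)$ gives local coordinates on $T$, and $(t,e_k^{n_k}u_k)$ gives local coordinates along $C_k$. For $\hat E$, add the holomorphic functions $s$ and $e_k^{n_k}s_k$.

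\smallskip
(c) In the $j$-th chart of $\hat E$, the coordinate fields $\partial_t,\partial_w,\partial_s$ of $T\times\C^*$ become
$$\partial_t-\Big(j\,t^{j-1-n_j}+\frac{n_ju_j}t\Big)\partial_{u_j}-\frac{n_js_j}t\,\partial_{s_j},\qquad t^{-n_j}\partial_{u_j},\qquad t^{-n_j}\partial_{s_j}.$$
The functions $t,w,s$ vanish over $C_j$ to orders $1,j,n_j$. So a fixed vector field whose coefficients are Laurent polynomials in $t,w,s$ has a pole of order $O(n_j)$ over $C_j$. This applies to the coordinate fields of $T\times\C^*$ and to those of any fixed chart.

At a point over $T$, take the coordinate fields of $T\times\C^*$ and put $h=s$. At a point over $C_k$, take those of the $k$-th chart and put $h=e_k^{n_k}s_k$. In both cases $h$ is holomorphic on $\hat E$ and non-zero at the point. It vanishes to order at least $n_j$ over each $C_j$ where the fields may have a pole. Multiplying the fields by a high power of $h$ makes them holomorphic on $\hat E$, and they still span the tangent space at the point.

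On $E$ the argument is the same, with $h=w$ or $h=e_k^k\,w/t^k$. These vanish to order at least $j$ on the relevant $C_j$, which is enough when $n_j=j+1$.

\smallskip
(d) The set $E_0=T$ is affine. For $m\geq1$, $E_m$ is the scheme obtained by gluing the affine varieties $U_1,\dots,U_m$. Its open subset $\{t\neq0\}=T$ is affine. So is $\{e_k\neq0\}$ for $k\leq m$, being a principal open subset of $U_k$. The function $P_m/t$ is regular on $E_m$, and
$$e_1+\dots+e_m+t\,(P_m/t)=1 .$$
Hence $E_m$ is a smooth affine variety, so it is Stein.
\end{proof}

{\bf Lemma \ref{hypersurface}:}
\begin{proof}
Property (F) passes to any submanifold. For (V), fix a point of $\{h=0\}$ and a vector field $v_0$ with $v_0(h)\neq0$ there. As $v$ runs over the vector fields of $X$, the fields $v_0(h)\,v-v(h)\,v_0$ are tangent to $\{h=0\}$ and span its tangent space at that point.
\end{proof}

{\bf Lemma \ref{genus}:}
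\begin{proof}
There are closed $1$-forms $\alpha_1,\dots,\alpha_{2\gamma}$ with compact support in $H$ such that the matrix $(\int_H\alpha_i\wedge\alpha_j)$ is invertible. Their pull-backs have compact support in $W$. Extend them by zero to the closed surface $R'$ obtained by capping the boundary circles of $R$. The corresponding matrix on $R'$ is the previous one multiplied by the degree of $W\to H$. So these forms are independent in $H^1(R',\R)$, and the genus of $R'$ is at least $\gamma$.
\end{proof}

{\bf Lemma \ref{neighborhood}:}
\begin{proof}
Choose a relatively compact open neighborhood $V$ of $\Lambda_0\cap p^{-1}(G)$ with $\bar V\cap M=\varnothing$.

Let $z\in G$. Take a flat trivialization $D_z\times\PP$ of $P$ over a small disk $D_z$ around $z$, in which $\Lambda_0$ is $D_z\times Z$. Pick $\xi_z$ with $(z,\xi_z)\in M$. The set $Z$ has connected complement in $\PP\setminus\{\xi_z\}\simeq\C$. So $\PP\setminus\{\xi_z\}$ carries a smooth strictly subharmonic function $\rho_z$, negative on $Z$, such that $\{z\}\times\{\rho_z\leq3\}$ is a compact subset of $V$. After shrinking $D_z$,
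$$D_z\times\{\rho_z\leq3\}\subset V\qquad\text{and}\qquad(D_z\times\{\xi_z\})\cap\bar V=\varnothing .$$

Cover $G$ by finitely many such disks $D_{z_i}$. Take smooth functions $\chi_i\geq0$ with compact support in $D_{z_i}$, whose sum is $1$ on the closure of a relatively compact neighborhood $O$ of $G$. The function $\rho=\sum_i(\chi_i\circ p)\,\rho_{z_i}$ is smooth near $\bar V$. Over $\bar O$ it is strictly subharmonic along the fibers, negative on $\Lambda_0$, and greater than $3$ on $\partial V$. By compactness there is a constant $A>0$ such that, for any smooth function $\beta$ on $\C$, the function $\rho+\beta\circ p$ is strictly psh at those points of $\bar V\cap p^{-1}(O)$ over which the Laplacian of $\beta$ is at least $A$.

Let $\chi$ be smooth with compact support in $O$, with $0\leq\chi\leq1$ and $\chi=1$ on an open neighborhood $O'$ of $G$. Let $\beta$ be the convolution of $A\chi$ with $\frac1{2\pi}\log|z|$. Its Laplacian is $A$ on $O'$. Since $G$ has zero area, the support of $\chi$ can be given arbitrarily small area, so we can arrange that $|\beta|<1$ on $O$.

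Then $\rho'=\rho+\beta\circ p$ is strictly psh on $V\cap p^{-1}(O')$. It is less than $1$ on $\Lambda_0\cap p^{-1}(G)$ and greater than $2$ on $\partial V\cap p^{-1}(O')$. Put
$$N_0=V\cap p^{-1}(O')\cap\{\rho'<2\}.$$
If $\lambda\geq0$ is a smooth subharmonic exhaustion of $O'$, then $(2-\rho')^{-1}+\lambda\circ p$ is a strictly psh exhaustion of $N_0$.

Conclusion: $N_0$ is the required Stein neighborhood.
\end{proof}

\end{document}
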